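\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Qab}{\QQ^{\mathrm{ab}}}

\title{Gr\"unbaum's conjecture on astral $(n_5)$ configurations, and a Szemer\'edi--Trotter theorem for symmetry classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $[q,k]$-configuration is a finite family of points and lines in the Euclidean plane with exactly $q$ of the lines through each point and exactly $k$ of the points on each line. Its symmetry group has at least $\lceil k/2\rceil$ orbits of points and $\lceil q/2\rceil$ orbits of lines, and the configuration is called astral when both bounds are attained. Berman classified the astral configurations with $q$ and $k$ even and obtained partial results in the other cases. Gr\"unbaum conjectured that there is none with $q=k=5$.

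We prove this conjecture and solve the existence problem for all $q,k\ge4$: an astral $[q,k]$-configuration exists if and only if $q+k\le11$ and $(q,k)\ne(5,5)$. When $q$ and $k$ are odd, counting orbits leaves two quotient structures, each with one free angle. An integrality argument forces this angle to be a rational multiple of $\pi$, and Myerson's classification of equal products of sines then excludes both structures.

We also show that for large $k$ the number of orbits is far above the astral bound. If $n$ points and $n$ lines are invariant under a rotation of order $m\le n$, then they have $O_\varepsilon(n(n/m)^{1/3+\varepsilon})$ incidences, which is sharp up to $\varepsilon$ for every $m$. It follows that a geometric $(n_k)$ configuration has at least $k^{3-o(1)}$ orbits of points under any finite group of projective symmetries.
\end{abstract}

\section{Introduction}\label{sec:intro}

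A \emph{$[q,k]$-configuration} consists of a finite nonempty set $\cP$ of points and a finite set $\cL$ of lines in the Euclidean plane such that exactly $q$ lines of $\cL$ pass through each point of $\cP$ and exactly $k$ points of $\cP$ lie on each line of $\cL$. A $[k,k]$-configuration with $n$ points is called a geometric \emph{$(n_k)$ configuration}. The isometries preserving a configuration divide its points and lines into orbits, or \emph{symmetry classes}. An orbit of points lies on a circle and so meets a line at most twice. Hence there are at least $\lceil k/2\rceil$ orbits of points, and dually at least $\lceil q/2\rceil$ orbits of lines. The configuration is \emph{astral} if equality holds in both bounds, that is, if it is as symmetric as this count allows. We refer to Gr\"unbaum's monograph \cite{Gru09} for the history of the subject.

Astral $(n_4)$ configurations were studied by Gr\"unbaum \cite{Gru00} and classified by Berman \cite{Ber01}. Berman \cite{Ber04} then classified all astral configurations with $q$ and $k$ even, and showed in particular that there is none with $q$ and $k$ even and at least $6$. In \cite{Ber06} she gave constructions and a partial classification for $q,k\ge4$ with at least one of $q,k$ odd. The best known case left open is $q=k=5$, where Gr\"unbaum \cite[Conjecture~4.1.1]{Gru09} conjectured that there is no astral configuration in the Euclidean plane. Berman and Bokowski \cite{BB08} analysed the possible structure of such a configuration with dihedral symmetry. The conjecture leaves little room: there are $(n_5)$ configurations with three orbits of points and of lines if points at infinity are allowed \cite[Section~4.1]{Gru09}, and with four orbits of each in the Euclidean plane \cite{BN10}.

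Our first result determines all pairs $q,k\ge4$ for which an astral configuration exists.

\begin{theorem}\label{thm:main}
Let $q,k\ge4$. An astral $[q,k]$-configuration exists in the Euclidean plane if and only if $q+k\le11$ and $(q,k)\ne(5,5)$, that is, if and only if $[q,k]$ is one of the nine types
\[
[4,4],\quad[4,5],\quad[5,4],\quad[4,6],\quad[6,4],\quad[4,7],\quad[7,4],\quad[5,6],\quad[6,5].
\]
\end{theorem}

The case of even $q$ and $k$ is Berman's, and so are the two methods of construction that we use for the other types \cite{Ber06}. We include proofs of these parts to keep the paper self-contained. The main new step is the exclusion of all types with $q$ and $k$ both odd. Since astral $(n_3)$ configurations exist \cite[Ch.~2]{Gru09}, we obtain the following.

\begin{corollary}\label{cor:grunbaum}
Let $k\ge3$. There is an astral $(n_k)$ configuration for some $n$ if and only if $k\le4$. In particular, Gr\"unbaum's conjecture is true.
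\end{corollary}

It is then natural to ask how many orbits an $(n_k)$ configuration must have. The Szemer\'edi--Trotter theorem \cite{SzT83}, which bounds the number of incidences between $n$ points and $n$ lines by $O(n^{4/3})$, gives $n\ge ck^3$. This does not bound the number of orbits, because a single orbit may be arbitrarily large. Our second result is an incidence bound that takes the symmetry into account.

\begin{theorem}\label{thm:incidence}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. If a set of at most $n$ points and a set of at most $n$ lines in the Euclidean plane are both invariant under a rotation of order $m\le n$, then the number of incidences between them is at most
\[
C_\varepsilon\, n\,(n/m)^{1/3+\varepsilon}.
\]
\end{theorem}

The constant does not depend on $m$. The bound is sharp apart from $\varepsilon$, as one sees from $m$ rotated copies of an extremal example for the Szemer\'edi--Trotter theorem with $\lfloor n/m\rfloor$ points and lines.

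\begin{corollary}\label{cor:orbits}
For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for all $k\ge3$, every finite group of projective transformations preserving an $(n_k)$ configuration in the real projective plane has at least $c_\varepsilon k^{3-\varepsilon}$ orbits on its points.
\end{corollary}

Section~\ref{sec:cosine} treats the trigonometric equations behind Theorem~\ref{thm:main}. The nine types are constructed in Section~\ref{sec:types}, and all others are excluded in Section~\ref{sec:astral}. Theorem~\ref{thm:incidence} and Corollary~\ref{cor:orbits} are proved in Section~\ref{sec:incidence}, which is independent of Sections~\ref{sec:cosine}--\ref{sec:astral}.

\section{Background}\label{sec:background}

We identify the plane with $\CC$. For $d\ge0$ we write $\Lambda(d,\psi)$ for the line $\{z:\operatorname{Re}(ze^{-i\psi})=d\}$ and call $\psi$ its \emph{normal angle}. For $r\ge d$ and $r>0$,
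\begin{equation}\label{eq:incidence}
re^{i\varphi}\in\Lambda(d,\psi)\quad\Longleftrightarrow\quad\varphi\in\psi\pm\arccos(d/r)+2\pi\ZZ .
\end{equation}
The symmetry group of a $[q,k]$-configuration with $q,k\ge2$ is finite and fixes the centroid of the points, which we take as the origin $O$. It is therefore cyclic or dihedral. We do not require configurations to be connected. This does not affect Theorem~\ref{thm:main}: the stabilizer of a connected component is transitive on the part of each orbit lying in that component, so every component of an astral configuration is astral.

An angle is \emph{rational} if it lies in $\pi\QQ$. We write $\Qab$ for the field generated by all roots of unity. Kronecker's theorem states that an algebraic integer whose conjugates all have modulus $1$ is a root of unity. Complex conjugation commutes with every automorphism of $\Qab$. Hence the real elements of $\Qab$ are totally real, and an algebraic integer of modulus $1$ in $\Qab$ is a root of unity.

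\begin{definition}
An $s\times t$ \emph{cosine matrix} is a matrix $(d_j/r_i)$, where $r_1,\dots,r_s$ are distinct positive numbers and $d_1,\dots,d_t$ are distinct positive numbers, in which every entry is the cosine of a rational angle in $[0,\pi/2)$.
\end{definition}

Submatrices and transposes of cosine matrices are cosine matrices. Their $2\times2$ minors are governed by the following theorem of Myerson \cite[Theorem~4]{Mye93}. We state it in degrees and with one misprint corrected as in \cite{CL22}; see also \cite[Theorem~3.3]{IW26}.

\begin{theorem}[Myerson]\label{thm:myerson}
Let $a,b,c,d\in\QQ\cap(0,90]$. Then $\sin a^\circ\sin d^\circ=\sin b^\circ\sin c^\circ$ if and only if, up to the order within each pair and the order of the two pairs, one of the following holds.
\begin{enumerate}
\item[(i)] $(a,d)=(b,c)$.
\item[(ii)] $(a,d;b,c)=(30,\,w;\,w/2,\,90-w/2)$ for some $w\in\QQ\cap(0,90]$.
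\item[(iii)] $(a,d;b,c)$ is one of the fifteen sporadic solutions in the first column of Table~\ref{tab:myerson}.
\end{enumerate}
\end{theorem}

\section{Cosine matrices}\label{sec:cosine}

For rational numbers $0<a<b\le90$, the \emph{value} of the pair $a{:}b$ is $\sin a^\circ/\sin b^\circ$. We write $a{:}b\sim c{:}d$ when two different pairs have the same value, and call this a \emph{coincidence}. A coincidence gives a solution $(a,d;b,c)$ in Theorem~\ref{thm:myerson} that is not of type (i). Table~\ref{tab:myerson} lists the coincidences of type (iii).

\begin{table}[t]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
solution & \multicolumn{2}{l}{coincidences}\\
\midrule
$(6,54;12,24)$ & $6{:}12\sim\mathbf{24{:}54}$ & $6{:}24\sim12{:}54$\\
$(12,84;18,42)$ & $\mathbf{12{:}18}\sim42{:}84$ & $12{:}42\sim18{:}84$\\
$(18,78;24,48)$ & $18{:}24\sim48{:}78$ & $\mathbf{18{:}48}\sim24{:}78$\\
$(48,84;54,66)$ & $48{:}54\sim66{:}84$ & $48{:}66\sim\mathbf{54{:}84}$\\
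$(12,48;18,30)$ & $\mathbf{12{:}18}\sim30{:}48$ & $12{:}30\sim\mathbf{18{:}48}$\\
$(24,84;30,54)$ & $24{:}30\sim\mathbf{54{:}84}$ & $\mathbf{24{:}54}\sim30{:}84$\\
$(9,81;12,48)$ & $9{:}12\sim48{:}81$ & $9{:}48\sim12{:}81$\\
$(24,84;27,63)$ & $24{:}27\sim63{:}84$ & $24{:}63\sim27{:}84$\\
$(15,75;18,54)$ & $15{:}18\sim54{:}75$ & $15{:}54\sim18{:}75$\\
$(6,66;18,18)$ & $6{:}18\sim18{:}66$ & \\
$(42,78;54,54)$ & $42{:}54\sim54{:}78$ & \\
$(18,54;30,30)$ & $18{:}30\sim30{:}54$ & \\
\midrule
$(2,16;3,9)$ & $2{:}3\sim9{:}16$ & $2{:}9\sim3{:}16$\\
$(3,15;4,10)$ & $3{:}4\sim10{:}15$ & $3{:}10\sim4{:}15$\\
$(8,20;9,15)$ & $8{:}9\sim15{:}20$ & $8{:}15\sim9{:}20$\\
\bottomrule
\end{tabular}
\caption{The sporadic solutions. The first twelve rows are in degrees and the last three in units of $180/42$ degrees. Pairs occurring twice are in bold.}
\label{tab:myerson}
\end{table}

The results of this section are the trigonometric content of Berman's even classification \cite{Ber04}, which rests on the work of Poonen and Rubinstein \cite{PR98}. We derive them directly, since we must allow matrix entries equal to $1$.

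\begin{lemma}\label{lem:triples}
The only triples of distinct pairs with a common value are
\begin{equation}\label{eq:triples}
\begin{gathered}
6{:}12\sim24{:}54\sim30{:}84,\qquad 12{:}18\sim30{:}48\sim42{:}84,\qquad 12{:}30\sim18{:}48\sim24{:}78,\\
24{:}30\sim48{:}66\sim54{:}84,\qquad 18{:}30\sim30{:}54\sim36{:}72 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
A triple contains three coincidences. Two of them are of the same type, (ii) or (iii), and these two share a pair and determine the triple. If they are of type (iii), the shared pair is one of the four bold pairs of Table~\ref{tab:myerson}, and we obtain the first four triples.

In a coincidence of type (ii), one pair has entries $30$ and $v$, where $v\in\{w/2,90-w/2\}$, and the other has entries $90-v$ and $w=\min(2v,180-2v)$. So $v$ determines the coincidence, and the common value is $(2\sin v^\circ)^{\pm1}$. The parameters $v\ne v'$ of two different such coincidences with the same value therefore satisfy $\sin v^\circ\sin v'^\circ=\sin30^\circ\sin30^\circ$. By Theorem~\ref{thm:myerson}, $\{v,v'\}$ is $\{15,75\}$ or $\{18,54\}$. The parameters $15$ and $75$ give the same coincidence $15{:}30\sim30{:}75$, while $18$ and $54$ give the last triple.
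\end{proof}

\begin{proposition}\label{prop:matrix}
Let $s,t\ge2$. An $s\times t$ cosine matrix exists if and only if $s+t\le5$, and in that case there is one with no entry equal to $1$.
\end{proposition}

\begin{proof}
Write the entries as sines of angles in $(0^\circ,90^\circ]$. Two rows with $r_1>r_2$ give $t$ distinct pairs of value $r_2/r_1$. The triples \eqref{eq:triples} are disjoint, so no four pairs have the same value. Hence $t\le3$, and $s\le3$ by transposition. In a $3\times3$ cosine matrix with $r_1>r_2>r_3$, rows $1,2$ and rows $1,3$ would give two different triples with the same first entries, and \eqref{eq:triples} contains no two such triples. Thus $s+t\le5$.

Conversely, the first triple gives the cosine matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\sin6^\circ&\sin24^\circ&\sin30^\circ\\ \sin12^\circ&\sin54^\circ&\sin84^\circ\end{pmatrix},
\end{equation}
in which $(d_1,d_2,d_3)$ is the first row, $r_1=1$ and $r_2=\sin6^\circ/\sin12^\circ$. Its transpose and its $2\times2$ submatrices give the other sizes.
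\end{proof}

\section{The nine types}\label{sec:types}

The next lemma collects three constructions from \cite{Gru00,Ber04,Ber06}: concentric regular polygons, the addition of diameters, and the superposition of two rotated copies.

\begin{lemma}\label{lem:construct}
Let $(d_j/r_i)$ be an $s\times t$ cosine matrix with no entry equal to $1$.
\begin{enumerate}
\item[(a)] There are astral configurations of types $[2t,2s]$ and $[2t+1,2s]$.
\item[(b)] Suppose that there are rational angles $\psi_1,\dots,\psi_t$ such that the lines $\Lambda(d_j,\psi_j)$ pass through a common point $r_0e^{i\gamma}$ with $\gamma$ not rational. Then there is an astral configuration of type $[2t,2s+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta_{ij}=\arccos(d_j/r_i)\in(0,\pi/2)$. Choose an even $m$ such that $\Theta=(2\pi/m)\ZZ$ contains all $\theta_{ij}$ and, in (b), all $\psi_j$.

For (a), take the points of modulus $r_i$ with argument in $\Theta$ and the lines $\Lambda(d_j,\psi)$ with $\psi\in\Theta$. Under the dihedral group $D_m$ they form $s$ orbits of points and $t$ orbits of lines. By \eqref{eq:incidence}, each line contains exactly two points of each orbit and each point lies on exactly two lines of each orbit. This gives type $[2t,2s]$. The $m/2$ lines through $O$ with direction in $\Theta$ form one more orbit. Each contains $2s$ of the points and each point lies on one of them, so adding them gives type $[2t+1,2s]$.

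For (b), let $\Theta'=(\gamma+\Theta)\cup(-\gamma+\Theta)$. Take the points of modulus $r_0$ with argument in $\Theta$, the points of modulus $r_i$, $i\ge1$, with argument in $\Theta'$, and the lines $\Lambda(d_j,\psi)$ with $\psi\in\Theta'$. These form $s+1$ and $t$ orbits under $D_m$. By \eqref{eq:incidence}, the angles $\theta_{0j}=\arccos(d_j/r_0)$ lie in $\Theta'$. In particular they are nonzero, and $r_0\notin\{r_1,\dots,r_s\}$. As before, every point lies on exactly two lines of each orbit, and every line contains exactly two points of modulus $r_i$ for $i\ge1$. For $\psi\in\Theta'$, one of the angles $\psi\pm\theta_{0j}$ lies in $\Theta$ and the other lies in $\pm2\gamma+\Theta$, which is disjoint from $\Theta$. So every line contains exactly one of the points of modulus $r_0$.
\end{proof}

\begin{proposition}\label{prop:exist}
Each of the nine types in Theorem~\ref{thm:main} is the type of an astral configuration.
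\end{proposition}

\begin{proof}
Proposition~\ref{prop:matrix} and Lemma~\ref{lem:construct}(a) give $[4,4]$, $[4,6]$, $[6,4]$, $[5,4]$, $[5,6]$ and $[7,4]$. For the other three types we use the following observation. If lines $\Lambda(d_j,\psi_j)$ with rational $\psi_j$ meet in a point $r_0e^{i\gamma}$ and $\gamma$ is rational, then $(d_j/r_0)_j$ is a row of cosines of rational angles.

Let $t=2$ and $s\in\{2,3\}$. By Proposition~\ref{prop:matrix}, at most three values of $r_0$ give such a row. Since $d_1\ne d_2$, the lines $\Lambda(d_1,0)$ and $\Lambda(d_2,\psi)$ meet arbitrarily far from $O$ when $\psi$ is a small nonzero rational angle. So Lemma~\ref{lem:construct}(b) applies and gives $[4,5]$ and $[4,7]$.

For $[6,5]$ we use the matrix \eqref{eq:matrix}. Inscribe in the unit circle a triangle with angles $24^\circ$, $72^\circ$, $84^\circ$ and one vertex at $1$. Its angle bisectors have rational normal angles. The angle between a bisector and the radius to the same vertex is half the difference of the other two angles of the triangle. Hence the bisectors are at distances $\sin6^\circ$, $\sin30^\circ$ and $\sin24^\circ$ from $O$, and these are the three numbers $d_j$. The bisectors meet at the incentre, whose modulus $r_0$ is given by Euler's formula:
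\[
r_0^2=1-8\sin12^\circ\sin36^\circ\sin42^\circ=0.345\ldots .
\]
As $r_1^2=1$ and $r_2^2=0.252\ldots$, a rational argument of the incentre would extend \eqref{eq:matrix} to a $3\times3$ cosine matrix, contrary to Proposition~\ref{prop:matrix}. So Lemma~\ref{lem:construct}(b) applies again.
\end{proof}

\section{Astral configurations}\label{sec:astral}

In this section $(\cP,\cL)$ is an astral $[q,k]$-configuration with $q,k\ge4$, and $G$ is its symmetry group. Let $m$ be the number of rotations in $G$, and write $\equiv$ for congruence modulo $\pi/m$. If $G$ contains reflections we take one mirror as the real axis, so that the direction of every mirror is $\equiv0$.

\subsection{Structure}
Let $s=\lceil k/2\rceil$ and $t=\lceil q/2\rceil$. Let $P_1,\dots,P_s$ be the orbits of points and $L_1,\dots,L_t$ the orbits of lines, at distances $r_i$ and $d_j$ from $O$. Let $a_{ij}$ be the number of lines of $L_j$ through a point of $P_i$, and $b_{ij}$ the number of points of $P_i$ on a line of $L_j$. Counting incidences gives
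\begin{equation}\label{eq:count}
|P_i|\,a_{ij}=|L_j|\,b_{ij}.
\end{equation}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(i)] $O\notin\cP$, and all $a_{ij}$ and $b_{ij}$ equal $1$ or $2$. Each row of $(a_{ij})$ has exactly one entry $1$ if $q$ is odd and none if $q$ is even. Each column of $(b_{ij})$ has exactly one entry $1$ if $k$ is odd and none if $k$ is even.
\item[(ii)] The $r_i$ are distinct, the $d_j$ are distinct, and $d_j\le r_i$ for all $i,j$. We may therefore put $\theta_{ij}=\arccos(d_j/r_i)$.
\item[(iii)] If $a_{ij}=b_{ij}=2$, then $d_j>0$ and $\theta_{ij}\equiv0$.
\item[(iv)] If $b_{ij}=1$ and $\theta_{ij}\equiv0$, then $d_j=r_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b_{ij}\le2$ and $\sum_ib_{ij}=k\ge2s-1$, which gives the statements about $(b_{ij})$. In particular every line meets every orbit of points, so $d_j\le r_i$. If $O\in\cP$, then every line passes through $O$ and any other point lies on at most one line, which is impossible. A point other than $O$ lies on at most two lines at a given distance from $O$. So $a_{ij}\le2$, and $\sum_ja_{ij}=q\ge2t-1$ completes the proof of (i).

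If $r_i=r_{i'}$ with $i\ne i'$, a line would meet a circle in at least $b_{ij}+b_{i'j}\ge3$ points. The dual argument shows that the $d_j$ are distinct. This proves (ii).

For (iii), two lines through a point other than $O$ cannot both contain $O$, so $d_j>0$. A line $\Lambda(d_j,\psi)\in L_j$ contains two points of $P_i$, with arguments $\psi\pm\theta_{ij}$, and some $g\in G$ maps one to the other. If $g$ is a rotation, then $2\theta_{ij}\in(2\pi/m)\ZZ$, as required. If $g$ is a reflection, its mirror has direction $\psi$. Then $\psi\equiv0$ and $g$ preserves the line, so $|P_i|=|L_j|<|G|$ by \eqref{eq:count}. The points of $P_i$ therefore lie on mirrors, whence $\psi+\theta_{ij}\equiv0$ and again $\theta_{ij}\equiv0$.

In (iv), the rotation through $2\theta_{ij}$ belongs to $G$. So both points of modulus $r_i$ and argument $\psi\pm\theta_{ij}$ on a line $\Lambda(d_j,\psi)\in L_j$ belong to $P_i$. They must coincide, and $\theta_{ij}=0$.
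\end{proof}

\subsection{Rationality of the free angle}
Lemma~\ref{lem:local}(iii) gives no information at a single incidence, and Lemma~\ref{lem:construct}(b) shows that $\theta_{ij}$ need not be rational there. The following lemma will exclude this when $q$ and $k$ are both odd. Call two angles \emph{related} if their sum or their difference is rational.

\begin{lemma}\label{lem:kronecker}
Let $\theta,\theta'\in[0,\pi/2)$ be related angles such that $\cos\theta\cos\theta'=\cos\rho\cos\rho'$ for some rational angles $\rho,\rho'$. Then $\theta$ is rational in each of the following cases.
\begin{enumerate}
\item[(a)] There is $\theta''\in[0,\pi/2)$, related to $\theta$ and different from it, with $\cos\theta''/\cos\theta\in\Qab$.
\item[(b)] $\theta'=\theta$ and $\cos\theta\in\Qab$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $\pm\theta'=\theta+\delta$ with $\delta$ rational. Then
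\[
2\cos(2\theta+\delta)=4\cos\theta\cos\theta'-2\cos\delta=(2\cos\rho)(2\cos\rho')-2\cos\delta
\]
is an algebraic integer. Hence so are $e^{i(2\theta+\delta)}$ and $e^{2i\theta}$. Next write $\pm\theta''=\theta+\delta'$ with $\delta'$ rational, so that
\[
\cos\theta''/\cos\theta=\cos\delta'-\sin\delta'\tan\theta .
\]
The left side is positive and different from $1$, so $\sin\delta'\ne0$ and $\tan\theta\in\Qab$. Thus $e^{2i\theta}=(1+i\tan\theta)/(1-i\tan\theta)$ is an algebraic integer of modulus $1$ in $\Qab$, and so it is a root of unity.

For (b), the number $2\cos\theta$ is totally real and its square is $(2\cos\rho)(2\cos\rho')$. It is therefore an algebraic integer whose conjugates all lie in $[-2,2]$. So $e^{i\theta}$ is an algebraic integer whose conjugates all have modulus $1$, and Kronecker's theorem applies.
\end{proof}

\begin{proposition}\label{prop:odd}
If $q$ and $k$ are both odd, then $(d_j/r_i)$ is an $s\times t$ cosine matrix.
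\end{proposition}

\begin{proof}
Here $s,t\ge3$. We first show that no line of $\cL$ passes through $O$. Such a line would contain two points $z,-z$ of one orbit. A symmetry mapping $z$ to $-z$ is linear, so it acts on the line as $-1$. Since $O\notin\cP$, it would divide the $k$ points on the line into pairs, which is impossible. Hence all $d_j$ are positive, and it remains to show that all $\theta_{ij}$ are rational. Put $c_{ij}=\cos\theta_{ij}=d_j/r_i$.

Let $\alpha_i$ be the argument of a point of $P_i$ and $\beta_j$ the normal angle of a line of $L_j$. Modulo $\pi/m$, a symmetry changes these angles at most by a sign. So by \eqref{eq:incidence}, for each $i,j$ and some choice of signs,
\begin{equation}\label{eq:angles}
\theta_{ij}\equiv\pm\alpha_i\pm\beta_j .
\end{equation}
Every orbit is either \emph{large}, of size $|G|$, or \emph{small}, of size $|G|/2$. The members of a small orbit are fixed by reflections, so its angle $\alpha_i$ or $\beta_j$ is $\equiv0$.

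\smallskip
\emph{Case 1: both sizes occur.} Then some orbit of points and some orbit of lines have different sizes. The polarity in the unit circle commutes with $G$ and transposes the matrix $(c_{ij})$, so we may assume that $P_1$ is small and some $L_j$ is large. By \eqref{eq:count}, $(a_{ij},b_{ij})=(2,1)$ when $P_i$ is small and $L_j$ is large, and $(a_{ij},b_{ij})=(1,2)$ when $P_i$ is large and $L_j$ is small. Lemma~\ref{lem:local}(i) now shows that $P_1$ is the only small orbit of points. The first row of $(a_{ij})$ has an entry $1$, say $a_{11}=1$. Then $L_1$ is small, and by Lemma~\ref{lem:local}(i) it is the only small orbit of lines.

For $i,j\ge2$ we have $a_{i1}=b_{1j}=1$, hence $a_{ij}=b_{ij}=2$ and $\theta_{ij}\equiv0$. By \eqref{eq:angles}, all $\alpha_i$ and $\beta_j$ with $i,j\ge2$ are $\equiv\pm\gamma$, where $\gamma=\alpha_2$. Since $\alpha_1\equiv\beta_1\equiv0$, it follows that
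\[
\theta_{11}\equiv0,\qquad\theta_{1j}\equiv\pm\gamma,\qquad\theta_{i1}\equiv\pm\gamma\qquad(i,j\ge2).
\]
We have $c_{12}c_{21}=c_{11}c_{22}$ and $c_{13}/c_{12}=c_{23}/c_{22}\in\Qab\setminus\{1\}$. Lemma~\ref{lem:kronecker}(a), with $(\theta,\theta',\theta'')=(\theta_{12},\theta_{21},\theta_{13})$, shows that $\gamma$ is rational. Hence all $\theta_{ij}$ are rational.

\smallskip
\emph{Case 2: all orbits have the same size.} Then $a_{ij}=b_{ij}$, and this matrix has exactly one entry $1$ in each row and in each column. So $s=t$, and we may number the orbits so that the entries $1$ form the diagonal. By Lemma~\ref{lem:local}(iii), $\theta_{ij}\equiv0$ and hence $\alpha_i\equiv\pm\beta_j$ whenever $i\ne j$. Since $s\ge3$, all $\alpha_i$ and $\beta_j$ are $\equiv\pm\alpha_1$. Thus every $\theta_{ii}$ is $\equiv0$ or $\equiv\pm\gamma$, where $\gamma=2\alpha_1$.

If $\theta_{ii}\equiv0$, then $d_i=r_i$ by Lemma~\ref{lem:local}(iv), so $d_i$ is the largest of the $d_j$. This happens for at most one $i$. We may therefore assume that $\theta_{11}\equiv\pm\gamma$ and $\theta_{22}\equiv\pm\gamma$. Since $(c_{ij})$ has rank one,
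\[
c_{11}c_{22}=c_{12}c_{21},\qquad c_{11}=\frac{c_{12}c_{31}}{c_{32}}\in\Qab,\qquad c_{22}=\frac{c_{21}c_{32}}{c_{31}}\in\Qab .
\]
We apply Lemma~\ref{lem:kronecker} with $\theta=\theta_{11}$ and $\theta'=\theta_{22}$. If these angles differ we use (a) with $\theta''=\theta_{22}$, and otherwise we use (b). In both cases $\gamma$ is rational, and hence so are all $\theta_{ij}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The nine types exist by Proposition~\ref{prop:exist}. Conversely, consider an astral $[q,k]$-configuration with $q,k\ge4$. If $q$ and $k$ were both odd, Proposition~\ref{prop:odd} would give a cosine matrix with $s,t\ge3$, contrary to Proposition~\ref{prop:matrix}. In particular $(q,k)\ne(5,5)$.

If $q$ and $k$ are even, then $a_{ij}=b_{ij}=2$ for all $i,j$. If $k$ is even and $q$ is odd, then all $b_{ij}$ equal $2$, and \eqref{eq:count} reads $2|L_j|=|P_i|a_{ij}$. So in every row of $(a_{ij})$ the entry $1$ lies in the column of the unique smallest orbit $L_j$, and we delete this column. If $q$ is even and $k$ is odd, we delete in the same way the row of the unique smallest orbit $P_i$. In all three cases $a_{ij}=b_{ij}=2$ in the remaining positions, so Lemma~\ref{lem:local} gives a cosine matrix of size $\lfloor k/2\rfloor\times\lfloor q/2\rfloor$. By Proposition~\ref{prop:matrix}, $\lfloor k/2\rfloor+\lfloor q/2\rfloor\le5$. At most one of $q,k$ is odd, so $q+k\le11$.
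\end{proof}

\section{Incidences with rotational symmetry}\label{sec:incidence}

The condition that some member of an orbit of points lies on a given line involves a root of unity of unbounded order. We replace it by equations of bounded degree, using a field automorphism that acts on roots of unity by fixed powers. This device comes from work on the Manin--Mumford conjecture, see Hrushovski \cite{Hru01}. We then bound dimensions by a tangent space argument, which is related to the method of Pillay and Ziegler \cite{PZ03}, and finish with polynomial partitions of bounded degree in the manner of Solymosi and Tao \cite{ST12}.

\subsection{Lifting the quotient graph}
Let $R$ be a finite group of rotations about $O$. Let $P$ be a finite set of $R$-orbits of points other than $O$, and $L$ a finite set of $R$-orbits of lines not through $O$. The \emph{quotient graph} $(P,L,E)$ joins two orbits when they contain an incident point and line. A line not through $O$ has the form $\{z:zu+\bar z\bar u=1\}$ with $u\ne0$, and its distance from $O$ is $1/(2|u|)$. The orbits represented by $z$ and $u$ are joined if and only if
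\begin{equation}\label{eq:zeta}
\zeta zu+\zeta^{-1}\bar z\bar u=1
\end{equation}
for some $\zeta$ with $\zeta^{|R|}=1$. This condition is symmetric in $z$ and $u$, so $P$ and $L$ may be interchanged. We also note the following property.
\begin{enumerate}
\item[$(*)$] A vertex of a quotient graph has at most two neighbours at any given distance from $O$.
\end{enumerate}

Fix an integer $J\ge4$, and let $j$ range over $\pm1,\dots,\pm J$. For $\tau=(\tau_1,\tau_2)$ with nonzero entries and $j>0$ put
\[
\chi_j(\tau)=\tau_1^{4^j}\tau_2^{17^j},\qquad\chi_{-j}(\tau)=\chi_j(\tau)^{-1}.
\]
Such pairs $\tau$ are multiplied entrywise. For tuples $p=(x_j,y_j)_j$ and $\ell=(u_j,v_j)_j$ put
\[
\tau p=\bigl(\chi_j(\tau)x_j,\ \chi_j(\tau)^{-1}y_j\bigr)_j,\qquad\langle p,\ell\rangle_j=x_ju_j+y_jv_j ,
\]
and define $\tau\ell$ by the same formula, so that $\langle\tau p,\ell\rangle_j=\langle p,\tau\ell\rangle_j$. We will use the system
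\begin{equation}\label{eq:system}
\langle\tau p,\ell\rangle_j=1\quad(1\le|j|\le J),\qquad x_1=x_{-1},\qquad x_2=x_{-2}.
\end{equation}

\begin{lemma}\label{lem:lift}
In a quotient graph one can assign a tuple $p$ to each vertex in $P$, a tuple $\ell$ to each vertex in $L$ and a pair $\tau$ to each edge, all with nonzero complex entries, so that the following hold.
\begin{enumerate}
\item[(i)] The triple $(p,\ell,\tau)$ of every edge satisfies \eqref{eq:system}.
\item[(ii)] $x_{-j}=\overline{x_j}$ and $y_{-j}=\overline{y_j}$.
\item[(iii)] For each $j$, the product $x_jy_j$ or $u_jv_j$ determines the distance of the vertex from $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an automorphism of $\Qab$ that raises the roots of unity of odd order to the power $4$ and those of $2$-power order to the power $17$. Extend it to an automorphism $\sigma$ of $\CC$. Choose representatives $z$ and $u$ of the orbits, and for $j>0$ put
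\[
x_j=\sigma^j(z),\quad y_j=\sigma^j(\bar z),\quad u_j=\sigma^j(u),\quad v_j=\sigma^j(\bar u).
\]
Let the entries with index $-j$ be the complex conjugates of these. Then (ii) holds, and (iii) holds because $x_jy_j=\sigma^j(|z|^2)$ and $u_jv_j=\sigma^j(|u|^2)$ for $j>0$.

For an edge, write a root of unity satisfying \eqref{eq:zeta} as $\zeta=\tau_1\tau_2$, with $\tau_1$ of odd order and $\tau_2$ of $2$-power order. Then $\sigma^j(\zeta)=\chi_j(\tau)$ for $j>0$. Applying $\sigma^j$ to \eqref{eq:zeta}, and then complex conjugation, gives $\langle\tau p,\ell\rangle_{\pm j}=1$.

Finally, the exponent vectors of $\chi_1$ and $\chi_2$ are linearly independent. So for each $p$ there is a pair $\tau^0$ of numbers of modulus $1$ for which $\chi_1(\tau^0)x_1$ and $\chi_2(\tau^0)x_2$ are real. Replace $p$ by $\tau^0p$, and $\tau$ by $\tau/\tau^0$ on the edges at this vertex. This gives the last two equations of \eqref{eq:system} and preserves the other properties.
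\end{proof}

\subsection{A dimension inequality}
For tuples $\xi,\xi'$ in an extension field of $\CC$, let $\dim(\xi)$ be the transcendence degree of $\CC(\xi)$ over $\CC$, and let $\dim(\xi/\xi')=\dim(\xi,\xi')-\dim(\xi')$. A line has half the dimension of the plane. The next proposition says that nearly the same ratio holds on every nondegenerate subvariety of solutions of \eqref{eq:system}.

\begin{proposition}\label{prop:dimension}
Let $(p,\ell,\tau)$ be a solution of \eqref{eq:system} with nonzero entries in an extension field of $\CC$, such that every $u_jv_j$ is transcendental over $\CC(p)$. Then
\[
\dim(p/\ell)\le\lambda\dim(p),\qquad\text{where }\lambda=\frac12+\frac1{J-3}.
\]
\end{proposition}

\begin{proof}
Put $D=\dim(p)$ and $f=\dim(p/\ell)$. In a larger field choose a copy $(\ell',\tau')$ of $(\ell,\tau)$ over $\CC(p)$ that is algebraically independent from $(\ell,\tau)$ over $\CC(p)$. Then $(p,\ell',\tau')$ also satisfies \eqref{eq:system}, and $u_jv_j\ne u'_jv'_j$ for every $j$. Let $\kappa=\dim(p/\ell,\ell')$. Since $\dim(\ell/p)=\dim(\ell)+f-D$, we have
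\[
D+2(\dim(\ell)+f-D)=\dim(p,\ell,\ell')\le2\dim(\ell)+\kappa,
\]
that is,
\begin{equation}\label{eq:kappa}
2f\le D+\kappa .
\end{equation}
It suffices to show that $\kappa\le2$, and that $\kappa>0$ implies $D\ge J-3$.

\smallskip
\emph{Step 1: $\kappa\le2$.} Put $\eta=\tau'/\tau$ and $\tau p=(X_j,Y_j)_j$. Writing $\chi=\chi_j(\eta)$, we have
\[
X_ju_j+Y_jv_j=1=\chi X_ju'_j+\chi^{-1}Y_jv'_j .
\]
If $\chi v_j=v'_j$, these equations give $u_j=\chi u'_j$ and so $u_jv_j=u'_jv'_j$, which is false. Hence
\begin{equation}\label{eq:slope}
\frac{Y_j}{X_j}=\frac{\chi(\chi u'_j-u_j)}{\chi v_j-v'_j},\qquad X_j=\frac1{u_j+v_jY_j/X_j}.
\end{equation}
So the entries of $\tau p$ lie in $\CC(\ell,\ell',\eta)$. By the last two equations of \eqref{eq:system}, $\chi_j(\tau)^2=X_j/X_{-j}$ for $j=1,2$. Hence $\tau$, and with it $p$, is algebraic over $\CC(\ell,\ell',\eta)$. This gives $\kappa\le\dim(\eta/\ell,\ell')\le2$.

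\smallskip
From now on suppose that $\kappa>0$, so that $\dim(\eta/\ell,\ell')>0$. Let $g=(g_1,g_2)$ be a pair of new indeterminates, and put
\[
\tilde p=(\tau/g)p=(\tilde x_j,\tilde y_j)_j,\qquad\tilde\ell=g\ell=(\tilde u_j,\tilde v_j)_j .
\]
Then $\langle\tilde p,\tilde\ell\rangle_j=1$ and $\dim(\tilde p)\le D+2$. The entries of $\tau/g$ are algebraically independent over $\CC(p,\ell)$, so $\tilde u_j\tilde v_j=u_jv_j$ is transcendental over $\CC(\tilde p)$. Let $\FF$ be the algebraic closure of $\CC(p,\ell,\ell',\tau,\tau',g)$. Choose an algebraically closed field $K$ with $\CC(\ell,\ell',g)\subset K\subset\FF$ over which $K(\eta)$ has transcendence degree exactly one.

\smallskip
\emph{Step 2: growth of degrees.} We view $K(\eta)$ as the function field of a smooth projective curve over $K$, and write $\deg\phi$ for the number of poles of $\phi\in K(\eta)^\times$, counted with multiplicity. For $1\le j\le J$ let
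\[
\phi_j=\tilde y_j/\tilde x_j=\chi_j(g)^2\,Y_j/X_j .
\]
The first fraction in \eqref{eq:slope} is a rational function of $\chi$ of degree exactly two, since all entries are nonzero and $u_jv_j\ne u'_jv'_j$. So $\phi_j\in K(\eta)$ and $\deg\phi_j=2\deg\chi_j(\eta)$.

Put $A_j=4^j\deg\eta_1$, $B_j=17^j\deg\eta_2$ and $M_j=\max(A_j,B_j)$. Then $M_j>0$, $M_{j+1}\ge4M_j$ and
\[
|A_j-B_j|\le\deg\chi_j(\eta)\le A_j+B_j .
\]
Call $j$ \emph{good} if $\min(A_j,B_j)\le M_j/2$. Because $17/4>4$, at most one $j$ is not good. For good $j$ we have $M_j\le\deg\phi_j\le3M_j$, and therefore
\begin{equation}\label{eq:growth}
\sum_{i<j,\ i\text{ good}}\deg\phi_i\le3M_j\sum_{h=1}^{j-1}4^{-h}<M_j\le\deg\phi_j .
\end{equation}

\smallskip
\emph{Step 3: independent gradients.} Choose a transcendence basis of $\FF$ over $\CC$ that contains one of $K$, and let $N$ be its size. The gradient $\nabla\colon\FF\to\FF^N$ with respect to this basis maps $K$ into $K^N$. Let $H\subset\FF^N$ be the span of the gradients of the entries of $\tilde p$. In characteristic zero, $\dim_\FF H=\dim(\tilde p)\le D+2$, and $\nabla\xi\in H$ if and only if $\xi$ is algebraic over $\CC(\tilde p)$. Differentiating $\tilde x_j\tilde u_j+\tilde y_j\tilde v_j=1$ shows that
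\[
\omega_j:=\nabla\tilde u_j+\phi_j\nabla\tilde v_j\in H .
\]
Moreover $\nabla\tilde v_j\notin H$, since otherwise also $\nabla\tilde u_j\in H$, and $\tilde u_j\tilde v_j$ would be algebraic over $\CC(\tilde p)$.

We claim that the vectors $\omega_j$ with $j$ good are linearly independent over $\FF$. If not, let $\omega_j$ be the first of them that lies in the span of its predecessors. Let $\Omega$ be the exterior product of these predecessors, with $\Omega=1$ if there are none. Then
\[
\Omega\wedge\nabla\tilde u_j=-\phi_j\,\Omega\wedge\nabla\tilde v_j,\qquad\Omega\wedge\nabla\tilde v_j\ne0 .
\]
All vectors $\nabla\tilde u_i$ and $\nabla\tilde v_i$ lie in $K^N$. Taking a nonzero coordinate of $\Omega\wedge\nabla\tilde v_j$, we express $\phi_j$ as a quotient of two polynomials over $K$ in the good $\phi_i$ with $i<j$, both of degree at most one in each variable. The poles of both polynomials are bounded by the sum of the polar divisors of these $\phi_i$. The degree of their quotient is at most the degree of this sum, contrary to \eqref{eq:growth}. This proves the claim. Hence $J-1\le D+2$, as required.
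\end{proof}

\subsection{Proof of Theorem~\ref{thm:incidence}}

Besides B\'ezout's theorem we use three standard facts. In each of them the ambient dimension is fixed.

\begin{enumerate}
\item[(F1)] \emph{Fibre dimension, in its uniform form.} Let $W$ be an irreducible complex affine variety of bounded degree and $\pi$ a polynomial map of bounded degree. The Zariski closure $W'$ of $\pi(W)$ is irreducible of bounded degree. There is a polynomial $F$ of bounded degree, not identically zero on $W$, such that the fibre of $\pi|_W$ through any point of $W$ with $F\ne0$ has dimension $\dim W-\dim W'$. The fibres are defined by boundedly many equations of bounded degree.
\item[(F2)] \emph{Polynomial partitioning} \cite[Theorem~4.1]{GK15}. Given $a$ points in $\RR^D$, $D\ge1$, and $r\ge1$, there is a nonzero polynomial $Q$ of degree $O(r^{1/D})$ such that $\{Q\ne0\}$ has $O(r)$ connected components, called cells, each containing at most $a/r$ of the points. The points may be counted with multiplicity, since the proof by repeated bisection is unchanged.
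\item[(F3)] \emph{Cells met by a variety} \cite[Theorem~A.2]{ST12}. If an algebraic set of dimension at most $f$ is defined by boundedly many equations of bounded degree, and $Q$ is a real polynomial of degree at most $\delta$, where $\delta\ge1$, then the real points of the set at which $Q\ne0$ form $O(\delta^f)$ connected components.
\end{enumerate}

\begin{proposition}\label{prop:quotient}
Let $2/3<\mu<1$ and $w(a,b)=(ab)^\mu+ab^{1/3}+a^{1/3}b$. There is a constant $C$, depending only on $\mu$, such that every quotient graph satisfies $|E|\le Cw(|P|,|L|)$.
\end{proposition}

\begin{proof}
Fix $J$ so large that the number $\lambda$ of Proposition~\ref{prop:dimension} satisfies $\mu(2-\lambda)>1$. Then also $\lambda<1$. Suppose that there is a sequence of quotient graphs along which $\Phi=|E|/w(a,b)$ tends to infinity, where $a=|P|$ and $b=|L|$. The word ``bounded'' and the symbols $O$ and $o$ refer to this sequence, and we pass to subsequences freely.

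Replacing each graph by an induced subgraph that maximizes $\Phi$, we may assume that
\begin{equation}\label{eq:extremal}
\text{any $a'$ vertices of $P$ and $b'$ vertices of $L$ span at most $\Phi\,w(a',b')$ edges.}
\end{equation}
By symmetry we may assume $a\ge b$. From $\Phi a\le|E|\le ab$ we see that $a=o(|E|)$ and $b\to\infty$. Lemma~\ref{lem:lift} assigns to each edge a point $(p,\ell,\tau)\in\CC^{8J+2}$.

\smallskip
\emph{Step 1: a minimal variety.} Consider all ways of choosing a subsequence, a constant $c>0$, and irreducible varieties $W\subset\CC^{8J+2}$ of one dimension and of bounded degree, one for each graph in the subsequence, such that $W$ contains the points of at least $c|E|$ edges. The whole space is such a choice. Fix a choice of least dimension, and let $E'$ be the set of edges whose points lie in $W$. Then the following holds.
\begin{enumerate}
\item[$(**)$] A polynomial of bounded degree that is not identically zero on $W$ vanishes at only $o(|E|)$ edges of $E'$.
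\end{enumerate}
Here the polynomial may vary along the sequence. Indeed, by B\'ezout's theorem its zero set in $W$ has boundedly many components, all of bounded degree and smaller dimension. If $(**)$ failed, one of them would contradict the choice of $W$.

It follows that, for all but finitely many of the graphs, the equations \eqref{eq:system} with denominators cleared hold identically on $W$. No coordinate is identically zero on $W$. So the coordinate functions form a solution $(p,\ell,\tau)$ of \eqref{eq:system} with nonzero entries in the function field $\CC(W)$. We may assume that $D=\dim(p)$ and $f=\dim(p/\ell)$ are constant along the sequence.

\smallskip
\emph{Step 2: nondegeneracy.} If $D=0$, then by Lemma~\ref{lem:lift}(iii) all vertices of $P$ met by $E'$ are at the same distance from $O$. Then $(*)$ gives $|E'|\le2b=o(|E|)$, a contradiction. So $D\ge1$.

Suppose that some $u_jv_j$ is algebraic over $\CC(p)$ along a subsequence. Apply (F1) to the closure of the image of $W$ under $(p,u_jv_j)$ and to its projection to $p$. By $(**)$, after $o(|E|)$ edges are removed from $E'$, the product $u_jv_j$ takes boundedly many values on the edges at any one vertex of $P$. By Lemma~\ref{lem:lift}(iii) and $(*)$, only $O(a)=o(|E|)$ edges remain, again a contradiction. Hence Proposition~\ref{prop:dimension} applies, and $f\le\lambda D$.

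\smallskip
\emph{Step 3: partitioning.} For $j>0$ use $(x_j+x_{-j})/2$, $(x_j-x_{-j})/(2i)$ and the corresponding forms in $y$ as coordinates for $p$. By Lemma~\ref{lem:lift}(ii) they are real at every vertex of $P$. Choose $D$ of them that are algebraically independent in $\CC(W)$. They map the vertices of $P$ to $a$ points of $\RR^D$, counted with multiplicity. Fix $r\ge1$ and let $Q$ be given by (F2). From here on the constants in $O(\cdot)$ are independent of $r$, and $o(\cdot)$ is taken with $r$ fixed.

The polynomial $Q$ is not identically zero on $W$. By $(**)$ we may discard the edges of $E'$ at which it vanishes, losing $o(|E|)$ edges. Next apply (F1) to the closure of the image of $W$ under $(p,\ell)$ and to its projection to $\ell$. After another $o(|E|)$ edges are discarded, the tuples $p$ joined to any one vertex of $L$ lie in an algebraic set of dimension $f$, defined by boundedly many equations of bounded degree. By (F3) they lie over $O(r^{f/D})=O(r^\lambda)$ cells.

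For a cell $U$, let $a_U$ be the number of vertices of $P$ over $U$, and $b_U$ the number of vertices of $L$ joined to these by remaining edges. There are $O(r)$ cells, with $a_U\le a/r$, $b_U\le b$ and $\sum_Ub_U=O(r^\lambda b)$. H\"older's inequality gives
\[
\sum_U(a_Ub_U)^\mu=O\bigl(r^{1-\mu(2-\lambda)}\bigr)(ab)^\mu,\qquad
\sum_Ua_Ub_U^{1/3}=O\bigl(r^{-(1-\lambda)/3}\bigr)ab^{1/3}.
\]
Since $a\ge b\to\infty$, we also have
\[
\sum_Ua_U^{1/3}b_U\le O(r)\,a^{1/3}b\le O(r)\,(ab)^{2/3}=o\bigl((ab)^\mu\bigr).
\]
By \eqref{eq:extremal}, $c|E|\le o(|E|)+\Phi\sum_Uw(a_U,b_U)$. Dividing by $|E|=\Phi w(a,b)$ and passing to the limit, we obtain
\[
c=O\bigl(r^{1-\mu(2-\lambda)}+r^{-(1-\lambda)/3}\bigr).
\]
Both exponents are negative, so this is false for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incidence}]
We may assume $\varepsilon<2/3$. The lines through the centre of the rotation account for at most $2n$ incidences, including all those at the centre. The other lines, and the points other than the centre, form at most $n/m$ orbits each. An edge of their quotient graph accounts for at most $2m$ incidences. Proposition~\ref{prop:quotient} with $2\mu=4/3+\varepsilon$ bounds the total by $2n+6Cm(n/m)^{4/3+\varepsilon}$, which proves the theorem.
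\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orbits}]
Let $G$ be the group and $h$ its number of orbits on the points. We use the classical reduction to rotation groups, which Lu \cite[Section~4]{Lu26} applies to bound the symmetry of $(n_4)$ and $(n_5)$ configurations. Every finite subgroup of $\operatorname{PGL}_3(\RR)\cong\operatorname{SL}_3(\RR)$ is conjugate into $\operatorname{SO}(3)$, so $G$ is cyclic, dihedral, or of order at most $60$. In the last case $h\ge n/60\ge ck^3$ by the Szemer\'edi--Trotter theorem.

In the other cases $G$ has a cyclic subgroup $R$ of index at most two, which acts on a suitable affine chart by rotations about a point $O$. Call a point \emph{regular} if it is neither $O$ nor at infinity, and a line \emph{regular} if it avoids $O$ and is not the line at infinity. In the configuration, a regular point lies on at least $k-1$ regular lines, and a regular line contains at least $k-1$ regular points. Regular elements exist, because every point other than $O$ lies on at least $k-2$ regular lines. If there are $n'$ regular points, there are therefore at most $n'k/(k-1)\le2n'$ regular lines. Theorem~\ref{thm:incidence} gives
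\[
(k-1)n'\le2C_\varepsilon n'\,(2n'/|R|)^{1/3+\varepsilon}.
\]
Since $n'\le h|G|\le2h|R|$, we obtain $k-1\le2C_\varepsilon(4h)^{1/3+\varepsilon}$. As $\varepsilon$ is arbitrary, the corollary follows.
\end{proof}

\section{Discussion and future work}\label{sec:future}

Theorem~\ref{thm:main} answers the existence question for astral configurations throughout the range $q,k\ge4$ considered in \cite{Ber06}. It also shows why $[5,5]$ is the exception among the types with $q+k\le11$. When only one of $q,k$ is odd, the single incidences occupy one row or one column of the quotient structure, and diameters or a free angle can supply them. When both are odd, there are no diameters and the free angle is forced to be rational, so a $[5,5]$-configuration would need a $3\times3$ cosine matrix, just as a $[6,6]$-configuration would. For $k=3$ and $q$ even, the same count gives a cosine matrix with a single row, and Proposition~\ref{prop:matrix} no longer applies.

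\begin{question}
For which even $q$ is there an astral $[q,3]$-configuration?
\end{question}

By Corollary~\ref{cor:orbits}, the linear lower bound that defines astral configurations is far from the truth for large $k$. The loss of $\varepsilon$ in Theorem~\ref{thm:incidence} has two sources: we use finitely many powers of the automorphism $\sigma$, and we partition with polynomials of bounded degree.

\begin{question}
Does Theorem~\ref{thm:incidence} hold with $\varepsilon=0$?
\end{question}

A positive answer would give at least $ck^3$ symmetry classes in every $(n_k)$ configuration, the same order as the Szemer\'edi--Trotter bound for the number of its points.

\end{document}
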